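# A Nontrivial Self-Organized Threshold at Every Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the evolution model of Li and Cai, a neighbour of the least fit species mutates only if the two fitnesses differ by less than $\alpha$. Simulations suggest that the model self-organizes for every $\alpha>0$, but proofs have been available only for $\alpha=1$, the Bak–Sneppen model. We prove that, for every $0<\alpha\le1$ and every dimension $d\ge2$, the mean avalanche size diverges at a threshold satisfying $1-\alpha+c\alpha\le f_c\le1-c\alpha$, where $c>0$ depends only on $d$. For $d=1$ we prove the lower bound, and show that $f_c<1$ unless the divergence is faster than every power. We also show that the $\gamma$ equation, which was reported to hold for all $\alpha$, fails for every $\alpha<1$, and we derive its exact replacement.

PACS number(s): 87.10.+e, 05.65.+b, 02.50.Ga

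Self-organized criticality is the tendency of a driven system to approach a critical point without the tuning of a parameter. It was proposed by Bak, Tang and Wiesenfeld [1], and was carried into evolution by Bak and Sneppen [2]. In their model the least fit species and all its neighbours receive new random fitnesses at each step. Paczuski, Maslov and Bak [3] described the resulting avalanches by two equations, the gap equation and the $\gamma$ equation.

Rigorous results came later. Meester and Znamenski proved that the stationary mean fitness stays away from 1 as the system grows [4], and related the stationary state to avalanche thresholds [5]. Gillett, Meester and Nuyens bounded the avalanche threshold by that of site percolation [6]. Hénard recently showed that, in every dimension, the stationary fitnesses become independent and uniform above a single threshold [7]. For the two-valued model, Popov and Volkov obtained stationary density bounds from oriented percolation [8]. The results for continuous fitnesses rest on one property: an avalanche leaves independent uniform fitnesses behind it, and its law does not depend on the surroundings.

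Li and Cai [9] weakened the interaction by sparing neighbours that are much fitter than the extremal species. Their simulations indicated self-organization at every positive strength. Their rule, however, destroys the property just mentioned. A spared species is biased towards high fitness and resists later avalanches, so the surroundings carry a memory. To our knowledge there has been no rigorous result for $\alpha<1$. Three questions arise:

1) Does an arbitrarily weak interaction keep the threshold below 1 in a large system?

2) How does the threshold scale with the strength of the interaction?

3) What becomes of the $\gamma$ equation?

We answer the first two for $d\ge2$ and the third for all $d$. The proofs use no result from the works above.

The model of Ref. [9] has a parameter $0<\alpha\le1$ and the following rules.

(1) There are $N=L^d$ species on a periodic lattice with $L\ge5$, each with $q=2d$ neighbours. Unless stated otherwise, the initial fitnesses are independent and uniform on $(0,1)$.

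(2) At step $s$ the species with the least fitness, $m_s$, *fires*. Ties are broken by a fixed order.

(3) The firing species, and each neighbour with fitness below $m_s+\alpha$, is *updated*: it receives an independent uniform draw from $(0,1)$.

Below, $|x-y|$ is the graph distance. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line.

The chain has a unique stationary law and is ergodic. To see this, force all draws above $1-\alpha/2$ until the minimum exceeds that level, which takes at most $N$ steps. Then force the firing site to follow a walk through all sites, by giving the next site of the walk a value in $(1-\alpha,1-\alpha/2)$ and making all other draws exceed $1-\alpha/2$. At step $3N$ make every draw exceed $1-\alpha/2$. Thus, from any configuration, the law after $3N$ steps dominates a fixed multiple of the uniform law on $(1-\alpha/2,1)^N$. This is Doeblin's condition.

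We now define the quantities of interest. The gap is $G(s)=\max_{s'\le s}m_{s'}$. An $f_0$-avalanche consists of a step with $m>f_0$ and the consecutive steps with $m\le f_0$ that follow it. Its size $S$ is its number of steps, and $n_{\rm cov}$ is the number of sites it updates. Brackets denote averages over the avalanches of the stationary chain. If $p_L(f_0)$ is the stationary probability that $m>f_0$, then $\langle S\rangle_{f_0}=1/p_L(f_0)$. Put

$$
\overline S(f_0)=\limsup_{L\to\infty}\langle S\rangle_{f_0},\qquad
\overline n(f_0)=\limsup_{L\to\infty}\langle n_{\rm cov}\rangle_{f_0},\qquad
f_c=\sup\{f_0:\overline S(f_0)<\infty\}.
$$

**Theorem 1.** *The following hold for every $0<\alpha\le1$.*

*(a) For $d\ge1$, $\langle S\rangle_{f_0}\le C/\alpha$ whenever $f_0\le1-\alpha+c\alpha$. From any initial configuration, the gap reaches $1-\alpha+c\alpha$ in at most $CN/\alpha$ steps on average.*

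*(b) For $d\ge2$, the gap stays below $1-c\alpha$ for $e^N$ steps with probability at least $1-e^{-N}$. For $0<\epsilon\le1$, the stationary probability that $\epsilon N$ or more species have fitness above $1-\alpha e^{-C/\epsilon}$ is at most $2e^{-N}$. In particular, $\langle S\rangle_{f_0}\ge e^N/2$ for $f_0\ge1-c\alpha$, and*

$$
1-\alpha+c\alpha\le f_c\le1-c\alpha. \tag{1}
$$

*(c) For $d\ge1$ and $f_0<f_c$,*

$$
\overline S(f_0)\ge\frac1{(2d+1)(f_c-f_0)},\qquad
\limsup_{f_0\uparrow f_c}\,(f_c-f_0)\,\overline n(f_0)\ge1-f_c. \tag{2}
$$

*(d) For $d=1$ and $0<\delta<1$, $\liminf_{L\to\infty}\langle S\rangle_{1-\delta\alpha}\ge c\exp(\delta^{-c})$.*

Thus, for $d\ge2$, the gap quickly enters an interval strictly inside $(1-\alpha,1)$ and stays there for an exponentially long time. Both the duration and the extent of avalanches diverge at a point of that interval.

We next turn to the exact equation. Call a site covered by an $f_0$-avalanche *hardened* if, after its last update in the avalanche, it is spared by a neighbour firing in that avalanche with $m+\alpha>f_0$. Let $n_{\rm h}$ be the number of hardened sites.

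**Theorem 2.** *For all $d$, $L$, $\alpha$ and $0<f_0<1$,*

$$
\frac{d\ln\langle S\rangle_{f_0}}{df_0}
=\frac{\langle n_{\rm cov}\rangle_{f_0}-\langle n_{\rm h}\rangle_{f_0}}{1-f_0}. \tag{3}
$$

*If $\alpha=1$, then $n_{\rm h}=0$. If $\alpha<1$, then, uniformly in $L$,*

$$
\langle n_{\rm h}\rangle_{f_0}\ge c\alpha(1-f_0)\int_I(1-\alpha-m)^{q}\,dm>0, \tag{4}
$$

*where $I=(\max\{0,f_0-\alpha\},\min\{f_0,1-\alpha\})$.*

Equation (7) of Ref. [9] is (3) without the term $\langle n_{\rm h}\rangle$. It therefore holds only for $\alpha=1$.

*Proof.* We adapt the locking thresholds of Ref. [5]. Let $\theta_y$ be the maximum of 0 and of the numbers

$$
m_s+\alpha\,\mathbf 1[\text{a neighbour of }y\text{ fires at step }s],
$$

over the steps $s$ since the last update of $y$. Condition on the positions and values of past minima, and on the sets of updated sites. The present fitnesses are then independent and uniform on the intervals $(\theta_y,1)$.

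This follows by induction, since for a site that is not updated a step reveals only a lower bound on its value. For the stationary chain, start the induction in the remote past; all sites have since been updated with probability tending to 1. Hence

$$
p_L(f_0)=\mathbb E\prod_y\min\Big\{1,\frac{1-f_0}{1-\theta_y}\Big\}.
$$

The $\theta_y$ have no atoms in $(0,1)$, so differentiation gives

$$
-p_L'(f_0)=\frac{\mathbb E\big[\#\{y:\theta_y<f_0\};\,m>f_0\big]}{1-f_0}.
$$

When $m>f_0$, an avalanche has just ended. The sites with $\theta_y<f_0$ are then exactly those that it covered and did not harden. This proves (3).

By Theorem 1(a), whose proof does not use Theorem 2, an avalanche begins with $m>1-\alpha$ with probability at least $c\alpha$. Its first site and all $q$ neighbours are then updated. Suppose that this site draws $m\in I$, the neighbours draw values above $m+\alpha$, and the next draw at the first site exceeds $f_0$. The avalanche ends with $q$ hardened sites, which gives (4). ∎

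The rest of the analysis proves Theorem 1. We first show that the number of high values drawn at a site cannot be much larger than the number drawn at a neighbour. It will follow that, for $d\ge2$, the draws which end up as the current fitnesses can be specified by $O(N)$ bits. This is too few choices for many of them to be very close to 1.

Fix $\ell=\ell(d)>1$ with $\ell-q\ln\ell\ge6q+3$, and put

$$
\eta=\tfrac12e^{-\ell},\qquad f_*=1-\alpha+\eta\alpha,\qquad \beta=\min\{2\alpha,1\}.
$$

A step is *low* if $m<f_*$, and *high* otherwise. A draw is a *mark* if it exceeds $1-\beta$. Counting marks instead of all draws will make the constants independent of $\alpha$.

To a value $f$ we associate

$$
u=\eta+\frac{1-f}{\alpha},\qquad v=\frac{f_*-f}{\alpha}.
$$

The value is a *shield* if $u<1/2$, and a *threat* if $0<v<1/2$. An unmarked draw is neither. In a low step, a shield $u$ is removed only by the firing of a neighbouring threat with $v<u$.

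A shield is *counted* if no neighbour holds a threat with $u/\ell\le v<u$. With $g(v)=\min\{1/(\ell v),1/\eta\}$, define

$$
\Psi_z=\frac{\mathbf 1[z\text{ holds a counted shield}]}{u_z}
-\sum_{w\sim z:\ w\text{ holds a threat}}g(v_w). \tag{5}
$$

Then $-q/\eta\le\Psi_z\le1/\eta$. We split each step into two stages. First the values on the updated set $R$ are erased, an empty site being neither shield nor threat. Then these sites are refilled.

**Lemma 1.** *In a low step, erasing decreases no $\Psi_z$. In a high step, it decreases $\sum_z\Psi_z$ by at most $(q+1)/\eta$. In every step, the expected change of $\Psi_z$ on refilling is at least*

$$
\alpha\Big[(6q+3)\,\mathbf 1[z\in R]-3\,\#\{w\in R:w\sim z\}\Big]. \tag{6}
$$

*Proof.* Erasing can decrease $\Psi_z$ only by removing a counted shield at $z$, which costs at most $1/\eta$. In a low step the firing neighbour then has $v<u_z/\ell$. Its own erasure adds $g(v)\ge1/u_z$, which compensates for the loss.

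For a new draw, the density of $u$ is $\alpha$ on $(\eta,1/2)$, and the density of $v$ is at most $\alpha$. Each refilled neighbour therefore lowers the second term of (5), on average, by at most

$$
\alpha\int_0^{1/2}g(v)\,dv=\alpha\Big(1+\frac{1+\ln\ell}{\ell}\Big)\le2\alpha.
$$

If $z\notin R$ holds a counted shield, each refilled neighbour spoils it with probability at most $\alpha u_z$. The mean cost is at most $\alpha$.

If $z\in R$, condition on the final values of its neighbours. Each threat $v$ excludes only $u\in(v,\ell v]$, a set of measure $\ln\ell$ for $du/u$. Since $\int_\eta^{1/2}du/u=\ell$, the first term of (5) gains at least $\alpha(\ell-q\ln\ell)$ on average. ∎

*Proof of Theorem 1(a).* Summing over $z$, we see that a step increases $\sum_z\Psi_z$ on average by at least

$$
(q+1)\big(3\alpha-\eta^{-1}\mathbf 1[\text{the step is high}]\big).
$$

In the stationary state the mean increase is zero, so $p_L(f_*)\ge3\alpha\eta$. The sum ranges over an interval of length $(q+1)N/\eta$. By optional stopping, the mean number of low steps before the first high one is at most $N/(3\alpha\eta)$. ∎

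An *episode at $x$* consists of a step that updates $x$, together with all consecutive low steps that follow it. Whether a given episode begins at a step must be decided before the draws of that step are made. By part (a), every episode ends almost surely. At its end all fitnesses are at least $f_*$, so each site updated during the episode has received a mark in it.

**Lemma 2.** *There is $\kappa=\kappa(d)>0$ with the following property. Consider $n$ episodes at specified sites $x_1,\dots,x_n$, where episodes at the same site do not overlap in time. Let $Y_j$ be the number of marks within distance 2 of $x_j$ during episode $j$, with $Y_j=0$ if it never begins. From any initial configuration,*

$$
\mathbb E\exp\Big(\kappa\sum_jY_j\Big)\le e^{Cn}.
$$

*Proof.* At step $s$ let $a_z=\sum_j2^{-|z-x_j|}$, summed over the episodes that contain $s$ and began earlier. These weights are known before the step. They satisfy $a_z\le3^d$, and $a_z\le2a_w$ for $z\sim w$. They vanish unless the step is low. Put

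$$
\xi_s=\sum_za_z\big(\mathbf 1[z\text{ is marked at step }s]-\Delta\Psi_z\big),
$$

where $\Delta\Psi_z$ is the change during the step.

Let $\xi'$ be the same expression with only the change on refilling, and let $a=\sum_{z\in R}a_z$. By Lemma 1 we have $\xi_s\le\xi'$ and, given the past,

$$
\mathbb E\xi'\le\alpha a\,[\,2-(6q+3)+6q\,]=-\alpha a.
$$

Moreover, $|\xi'|\le Ca$ and $a\le C$. Also $\xi'=0$ unless a mark is drawn, which has probability at most $2\alpha(q+1)$. Thus $\mathbb E\xi'^2\le C\alpha a$.

Using $e^t\le1+t+t^2$ for $|t|\le1$, we get $\mathbb Ee^{4\kappa\xi_s}\le1$, given the past, for small $\kappa$. Hence $\exp(4\kappa\sum_{s\le T}\xi_s)$ is a supermartingale.

Within each episode the changes of $\Psi_z$ telescope, and the first step contributes at most $q+1$ marks. Therefore $\sum_{s\le T}\xi_s\ge\frac14\sum_jY_j(T)-Cn$, where $Y_j(T)$ counts marks up to step $T$. Let $T\to\infty$. ∎

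The next lemma compares neighbouring sites, at many places simultaneously.

**Lemma 3.** *There is an integer $K=K(d)\ge2$ with the following property. Let $(x_i,y_i)$ be finitely many pairs of neighbours, with the $x_i$ at mutual distance at least 5. Let $s_i$ be stopping times and $n_i$ positive integers. Call pair $i$* steep with weight $n_i$ *if, for some $t$, the steps $s_i+1,\dots,t$ give at least $Kn_i$ marks to $x_i$ and fewer than $n_i$ marks to $y_i$. From any initial configuration,*

$$
\mathbb P(\text{all pairs are steep})\le\exp\Big(-\sum_in_i\Big).
$$

*Proof.* Consider the successive episodes at $x_i$ after time $s_i$. Each begins with the first step that updates $x_i$ after $s_i$ and after the end of the preceding episode. Together they contain all marks at $x_i$ after $s_i$. Call such an episode *good* if it marks $y_i$.

For each episode, and each site within distance 2 of its centre, take an independent sequence of uniform variables on $(1-\beta,1)$. Use it for the values of the successive marks at that site during that episode. The balls around different $x_i$ are disjoint, so this construction gives the correct chain.

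Let $K_0\ge1/\eta$ be an integer, let $\omega=\alpha/K_0$, and put

$$
J_0=(1-\alpha,1-\alpha+\omega),\quad J_1=(1-\omega,1),\quad
J_2=(1-\alpha-\omega,1-\alpha+\omega).
$$

For an episode at $x=x_i$, let $E$ be the event that its sequences satisfy three conditions:

- the first $q+1$ entries at $x$ lie in $J_0$;
- the first $q+1$ entries at each neighbour of $x$ lie in $J_1$;
- the first $K_0$ entries at each site at distance 2 avoid $J_2$.

The events $E$ of different episodes are independent. Each has probability at least

$$
(2K_0)^{-(q+1)^2}(1-2/K_0)^{q^2K_0}\ \ge\ p_0:=cK_0^{-(q+1)^2}.
$$

We claim that an episode with $E$ and $Y\le K_0$ is good. Suppose it is not. Then $y_i$ is never updated in it, so $x$ never fires in it with a value above $1-\alpha$. We show by induction over the steps that $x$ and each of its neighbours use at most $q+1$ marks.

As long as this is so, the value at $x$ after each step is unmarked or lies in $J_0$. The next step therefore has $m<1-\alpha+\omega\le f_*$ and belongs to the episode.

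In such a step, a mark in $J_1$ at a neighbour $w$ of $x$ can be removed only by a neighbour of $w$ firing with a value in $J_2$. No value drawn during the episode can do this. Indeed, unmarked values lie below $J_2$, the marks at distance 2 avoid $J_2$, and the marks at $x$ do not fire. Each removal thus uses up one of the $q$ values that the neighbours of $w$ held before the episode.

Likewise, a mark in $J_0$ at $x$ can be removed only by a neighbour firing with a value in $(1-2\alpha,1-\alpha+\omega)$. Such a value is neither an unmarked draw nor in $J_1$, so it too predates the episode.

Each of these sites therefore loses at most $q$ of its new marks, and the induction continues. But then the episode never ends, which has probability zero. This proves the claim.

By Lemma 2, any $k$ specified episodes all have $Y>K_0$ with probability at most $e^{(C-\kappa K_0)k}$. Since $p_0$ decays only as a power of $K_0$, we can fix $K_0$ so that this is at most $(p_0/4e^2)^k$.

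Now specify $M$ episodes. By $\binom Mk\le(eM/k)^k$, the probability that at least $p_0M/4$ of them have $Y>K_0$ is at most $e^{-p_0M/4}$. By Chernoff's bound, the probability that $E$ holds for fewer than $p_0M/2$ of them is at most $e^{-p_0M/8}$. Hence

$$
\mathbb P(\text{all $M$ take place and at most $p_0M/4$ are good})\le2e^{-p_0M/8}. \tag{7}
$$

Put $B=\lceil48/p_0\rceil$. A steep pair is of at least one of two types:

- its first $Bn_i$ episodes contain at least $Kn_i$ marks at $x_i$; or
- these episodes all end by time $t$, and fewer than $n_i$ of them are good.

Take a subfamily of pairs of total weight $n'$. By Lemma 2, they are all of the first type with probability at most $e^{(CB-\kappa K)n'}$. This is at most $e^{-6n'}$ for large $K$. By (7), they are all of the second type with probability at most $2e^{-6n'}$.

If all pairs are steep, one type carries at least half of $n=\sum_in_i$. There are at most $2^n$ subfamilies, so the probability is at most $3\cdot2^ne^{-3n}\le e^{-n}$. ∎

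We now count the ways in which the current fitnesses can be selected from past draws. Order the draws within a step by site. Independent uniform initial values are treated as draws in a step 0; any other initial values are not treated as draws.

For $d\ge2$, let $A$ be the whole lattice, $n=N$ and $\lambda=1$. For $d=1$, let $A$ be an arc of $n$ sites, with $3\le n\le L/2$, and let $\lambda=\ln n$. Once all sites of $A$ have been marked, the *snapshot* at the end of a step is the list of their most recent marks. For $0<\delta<1$, a *top mark* is a mark above $1-\delta\alpha$.

**Lemma 4.** *Let $M_T$ be the number of marks in $A$ up to step $T$. The expected number of distinct snapshots up to step $T$ that contain at least $h$ top marks is at most*

$$
e^{Cn\lambda}\,\delta^{h/2}\,\mathbb EM_T. \tag{8}
$$

*Proof.* Call the oldest mark of a snapshot its root. For each other site $x$, let $\pi(x)$ be a nearest site of $A$ with an older mark in the snapshot, and put $r_x=|x-\pi(x)|$. Define $j_x\ge1$ by requiring that the snapshot's mark at $x$ be the $j_x$-th mark at $x$ after the snapshot's mark at $\pi(x)$. The root and the *code* $(\pi(x),j_x)_x$ determine the snapshot.

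Two sites with $r_x\ge r$ are at distance at least $r$, since one has an older mark than the other. There are thus at most $Cn/r^d$ such sites. Summing over $r$ gives

$$
\sum_xr_x\le Cn\lambda. \tag{9}
$$

This is a lattice form of the bound on the cost of connecting points sequentially [10]. It is the only place where $d=1$ behaves differently. By (9), the number of possible maps $\pi$ is at most

$$
e^{Cn\lambda}\Big(\sum_{z\in\mathbb Z^d}e^{-|z|}\Big)^n\le e^{C'n\lambda},
$$

with $C'=C'(d)$.

Fix $i$, and take the $i$-th mark in $A$ as the root. Condition on the history up to this mark, excluding its value, and fix a code. We bound in two ways the probability that the code describes a snapshot with at least $h$ top marks.

First, the code designates one mark at each site, and each designated mark is recognized before its value is revealed. It is then a top mark with probability $\delta\alpha/\beta\le\delta$. The probability in question is therefore at most $2^n\delta^h$.

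For the second bound, put

$$
h_x=\big\lfloor(j_x-1)(2K)^{-r_x}\big\rfloor,\qquad H=\sum_xh_x.
$$

Let $s_x$ be the step containing the designated mark at $\pi(x)$. This is a stopping time. If the code describes the snapshot at step $t$, then the steps $s_x+1,\dots,t$ give no mark to $\pi(x)$ and at least $j_x-1$ marks to $x$.

Suppose $h_x\ge1$, write $r=r_x$, and follow a fixed shortest path $x=z_0,\dots,z_r=\pi(x)$. Compare the number of marks at $z_k$ in these steps with $K^{r-k}2^rh_x$. It is at least this large for $k=0$, and smaller for $k=r$. So some edge of the path is steep, with weight at least $2^rh_x$.

Since $\sum_{r\ge1}2^{-r}=1$, there is an $r$ for which $\sum_{x:\,r_x=r}2^rh_x\ge H$. The sites in this sum are at mutual distance at least $r$, and their paths have length $r$. Hence each of their steep edges starts within distance 4 of at most $C$ others. We can therefore select steep edges of total weight at least $H/C$ whose starting sites are at mutual distance at least 5.

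The selection, including the weights, can be made in at most $\prod_x(r_x+1)\le e^{Cn\lambda}$ ways. Apply Lemma 3 from the end of the step containing the root. This gives the second bound, $e^{Cn\lambda-H/C}$.

The geometric mean of the two bounds is at most $e^{Cn\lambda}\delta^{h/2}e^{-cH}$. We sum it over the $j_x$, using

$$
\sum_{j_x\ge1}e^{-ch_x}\le C(2K)^{r_x}
$$

and (9), and then over the maps $\pi$. The result is $e^{Cn\lambda}\delta^{h/2}$. Finally, multiply by the probability that the $i$-th mark occurs by step $T$, and sum over $i$. ∎

*Proof of Theorem 1(b).* Start from independent uniform fitnesses. If $G(s)>1-\delta\alpha$ for some $s\le e^N$, then an earlier snapshot contains $N$ top marks. By (8), this has probability at most $e^{CN}\delta^{N/2}$. For a small constant $\delta$, that is at most $e^{-N}$.

Now start from the stationary law, and take $T=\lceil8N^2K^N/\beta\rceil$. Then $\mathbb EM_T\le(q+1)\beta T\le e^{CN}$.

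We check that every site is likely to be marked by step $T$. The firing site is marked with probability $\beta$ at each step. By Chernoff's bound, some site therefore receives at least $4NK^N$ marks, except with probability $e^{-N}/2$. If another site receives none, a shortest path between the two contains a steep edge of weight $4NK^k$ for some $0\le k<N$. By Lemma 3, this has probability at most $qN^2e^{-4N}\le e^{-N}/2$.

A marked site with fitness above $1-\delta\alpha$ has a top mark as its most recent mark. Hence the probability that at least $\epsilon N$ fitnesses exceed $1-\delta\alpha$ at step $T$ is at most

$$
e^{-N}+e^{CN}\delta^{\epsilon N/2}.
$$

Take $\delta=e^{-2(C+1)/\epsilon}$. The case $\epsilon=1$ gives $p_L(1-c\alpha)\le2e^{-N}$. Together with part (a), this proves (1). ∎

*Proof of Theorem 1(c).* Each drawn value fires at most once, and a step makes at most $q+1$ draws. Comparing long-run rates gives

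$$
0\le p_L(f)-p_L(f')\le(q+1)(f'-f)\qquad(f<f').
$$

Thus $1/\overline S=\liminf_Lp_L$ is Lipschitz with constant $q+1$, and it vanishes at $f_c$. This is the first inequality in (2).

For $f_0<f_c$, integrate (3) and use $n_{\rm cov}\le(q+1)S$ to apply the reverse Fatou lemma. We obtain

$$
\int_0^{f_0}\frac{\overline n(f)}{1-f}\,df\ \ge\ \ln\overline S(f_0)\ \ge\ \ln\frac1{(q+1)(f_c-f_0)}.
$$

If the second inequality in (2) failed, the left side would be at most $a\ln[1/(f_c-f_0)]+O(1)$ for some $a<1$. This is impossible as $f_0\uparrow f_c$. ∎

*Proof of Theorem 1(d).* For small $\delta$, take $n=\lfloor\delta^{-c}\rfloor$, with $c$ so small that $e^{Cn\ln n}\delta^{n/2}\le e^{-n}$. Let $L\ge2n$.

Once all sites of $A$ have been marked, every firing in $A$ with $m>1-\delta\alpha$ is preceded by a snapshot with $n$ top marks. Different firings have different snapshots, because the firing site must be marked again in between.

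Divide (8) by $T$ and let $T\to\infty$ in the stationary chain. Translation invariance gives

$$
\frac nL\,p_L(1-\delta\alpha)\le\frac{3n}L\,e^{-n}.
$$

So $\langle S\rangle_{1-\delta\alpha}\ge e^n/3$. Decreasing $c$ covers the remaining values of $\delta$. ∎

These results can be compared with the simulations of Li and Cai [9]. They observed an almost linear fall of the threshold at small $\alpha$. Equation (1) proves that $1-f_c$ is of exact order $\alpha$ for $d\ge2$. Their estimates at $\alpha=0.1$, about $0.964$ for $d=1$ and $0.918$ for $d=2$, both exceed $1-\alpha$, as Theorem 1(a) requires. This lower bound holds in every dimension. The Bak–Sneppen threshold, by contrast, tends to zero as $d\to\infty$, because it is at most the site percolation threshold [6,7].

Li and Cai extracted an $\alpha$-dependent exponent $\gamma$ from an identity that omits $\langle n_{\rm h}\rangle$. In view of Theorem 2, those estimates need to be reconsidered. If $\gamma$ exists, (2) shows that $\gamma\ge1$ for every $\alpha$. We do not determine whether it depends on $\alpha$.

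Several other points remain open for $\alpha<1$. In one dimension we have not proved $f_c<1$ unconditionally, because of the logarithm in (9). Part (d) does show that any power-law divergence, such as the scaling ansatz of Ref. [9], forces $f_c<1$. We have also not proved that $p_L$ converges as $L\to\infty$, although all our bounds hold along every sequence of sizes. Nor have we shown that $f_c$ is monotone in $\alpha$, or that it is the lower edge of the stationary fitness distribution.

In conclusion:

(1) In every dimension $d\ge2$, any positive interaction strength produces a threshold strictly below 1, at which the mean duration and extent of avalanches diverge. Both $1-f_c$ and $f_c-(1-\alpha)$ are of order $\alpha$.

(2) In every dimension, the $\gamma$ equation fails for all $\alpha<1$. The exact equation is (3), in which hardened species are subtracted from the covered ones.
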